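# Individual Representation Whenever Possible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Individual representation (IR) asks that every member of a cohesive group of voters receive the group's full share of a committee. An IR committee need not exist, and Brill, Israel, Micha, and Peters asked for natural rules that provide approximate IR whenever it is attainable. We determine what efficient rules can achieve. With $\lambda k$ seats, local search on the PAV score keeps the average relative shortfall of the voters below $1/\lambda$ whenever an IR committee of size $k$ exists. No efficient rule achieves a smaller constant, unless the size of a largest balanced biclique can be estimated efficiently within a constant factor. Under the same hypothesis, the fraction of voters who must be left without an $\alpha$-approximation of IR is between $1/(2\alpha\lambda)$ and $1/(\alpha\lambda)$, where the upper bound comes from core-stable committees. The hypothesis is also necessary: if it fails, almost all voters can be given a constant-factor approximation. Our lower bounds come from elections in which every efficient rule distributes seats almost independently of what voters are entitled to.

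## 1 Introduction

We study the selection of $k$ candidates on the basis of approval ballots (Lackner and Skowron, 2023). Most notions of proportionality for this problem protect *groups* of voters. Extended justified representation and core stability, for instance, are content with a single well-represented member in each deserving group (Aziz et al., 2017).

Brill, Israel, Micha, and Peters (2022) proposed to protect every member. Each voter $i$ has an *entitlement* $f_i$, the largest $\ell$ such that she belongs to an $\ell$-cohesive group. A committee provides *individual representation* (IR) if every voter $i$ approves at least $f_i$ of its members. Brill et al. showed that some elections admit no nontrivial approximation of IR. Their experiments, however, often found IR committees, and the common rules can miss these committees. They therefore asked for intuitive rules that provide exact or approximate IR whenever possible. Aziz et al. (2017) had raised the analogous question for semi-strong justified representation.

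In this paper, we answer this question for efficient rules. We allow a rule several concessions at once. It may randomize, use $\lambda k$ seats instead of $k$, approximate entitlements both multiplicatively and additively, and give up on some voters. The answer is that an old rule is already optimal. A local optimum of proportional approval voting (PAV) never looks at entitlements, yet it attains exactly the best worst-case guarantee for the average relative shortfall. If we count underrepresented voters instead, core-stable committees are optimal up to a factor of two. This contrasts with the exact setting, where IR and core stability are incompatible.

The main work lies in the lower bounds. Hardness of computing $f_i$ is not enough, because a rule only has to meet the entitlements and need not know them. The ability to recognize a small fraction of the deserving voters could already be useful. We construct elections that admit an IR committee, but in which the number of seats that an efficient rule gives to a voter is almost independent of her entitlement. This holds for any prescribed distribution of entitlement levels.

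Previous hardness results concern different tasks. Brill et al. proved that computing $f_i$ and deciding whether an IR committee exists are NP-hard. Ai and Tao (2026) studied the complexity of the existence problem for strong and average justified representation. Chingoma, Grossi, Lindeboom, and Maly (2026) studied the approximability of maximization versions of strong and semi-strong justified representation.

Our upper bounds apply known tools. These are the PAV local search of Aziz et al. (2018), the marginal-score argument that Peters and Skowron (2020) used to approximate the core, and the core existence theorem of Becker, Greger, and Peters (2026). The lower bounds use a minimax argument in the style of Yao (1977) and Impagliazzo (1995). One of them uses the uniform strategy from General Lotto games (Hart, 2008).

The results have two limitations. The lower bounds rest on a complexity hypothesis, which we show cannot be avoided. For the number of underrepresented voters, we do not close the gap of two.

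## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$ and $x^+=\max\{x,0\}$. An *election* $(A,k)$ consists of voters $N=[n]$, a set $C$ of $m$ candidates, a ballot $A_i\subseteq C$ for each voter, and a target size $k\in[m]$. For $S\subseteq C$, let
$$u_i(S)=|A_i\cap S| \qquad\text{and}\qquad N(S)=\{i\in N: S\subseteq A_i\}.$$
The *entitlement* of voter $i$ is
$$f_i=\max\{|S| : S\subseteq A_i,\ |N(S)|\ge |S|\,n/k\}.$$

**Definition 1.** A set $W\subseteq C$ *provides IR* if $u_i(W)\ge f_i$ for all $i\in N$. An election is *IR-feasible* if some set of at most $k$ candidates provides IR. For $\alpha\ge1$ and $\beta\ge0$, voter $i$ is *$(\alpha,\beta)$-represented* by $W$ if $\alpha\,u_i(W)+\beta\ge f_i$.

A committee $W$ of size $K$ is *core stable* if there are no $T\subseteq C$ and nonempty $V\subseteq N$ such that $|V|\ge |T|\,n/K$ and $u_i(T)>u_i(W)$ for all $i\in V$. Becker, Greger, and Peters (2026) proved that a core-stable committee exists for every profile and every $K\le m$, and that one can be computed in polynomial time.

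For a bipartite graph $G$, let $\operatorname{bic}(G)$ be the largest $t$ such that $G$ contains $K_{t,t}$.

**Biclique Hypothesis.** There is no constant $\Gamma$ for which a family of polynomial-size circuits maps every bipartite graph $G$ to a number between $\operatorname{bic}(G)$ and $\Gamma\cdot\operatorname{bic}(G)$.

This is the non-uniform version of a well-known inapproximability statement. By the reduction of Khot (2006), it holds unless SAT has circuits of size $2^{n^\delta}$ for every $\delta>0$. Manurangsi (2018) gives further evidence, based on small-set expansion.

## 3 Approximate IR-Consistency

Throughout, $\lambda$ is a positive integer. A *$\lambda$-rule* maps every election $(A,k)$ to a possibly random set of at most $\lambda k$ candidates. Entitlements are always computed with respect to $k$. A rule is *efficient* if it is computed by polynomial-size circuits with access to random bits. This includes all randomized polynomial-time rules.

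We measure the distance from IR in two ways. The first accounts for how much each voter is missing, and the second counts voters.

**Definition 2.** The *shortfall* of a set $W$ is
$$\operatorname{sh}(W)=\frac1n\sum_{i\in N}\frac{(f_i-u_i(W))^+}{u_i(W)+1}.$$
The *shortfall of a rule* is the supremum, over IR-feasible elections, of the expected shortfall of its output. Its *$(\alpha,\beta)$-failure rate* is the supremum, over the same elections, of the expected fraction of voters who are not $(\alpha,\beta)$-represented.

A set has shortfall zero exactly if it provides IR. Our main result is the following.

**Theorem 1.** *Assume the Biclique Hypothesis, and let $\alpha\ge 1$.*

1. *The smallest shortfall of an efficient $\lambda$-rule is exactly $1/\lambda$. It is attained by local search on the PAV score.*
2. *For every $\beta\ge0$, every efficient $\lambda$-rule has $(\alpha,\beta)$-failure rate at least $1/(2\alpha\lambda)$. Rules that return core-stable committees have $(\alpha,\beta)$-failure rate at most $1/(\alpha\lambda)+o(1)$ as $\beta\to\infty$.*

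We prove the upper bounds in this section; they do not need the hypothesis. The lower bounds follow in Section 4. For the upper bounds, write $K=\lambda k$. If $K\ge m$, returning $C$ provides IR, so we assume $K<m$.

### 3.1 Proportional Approval Voting

The PAV score of $W$ is $\sum_i H_{u_i(W)}$, where $H_x=1+\frac12+\dots+\frac1x$. Adding a candidate $c\notin W$ increases it by
$$\Delta_W(c)=\sum_{i:\,c\in A_i}\frac1{u_i(W)+1}.$$

The rule *local-search PAV* starts from any committee $W$ of size $K$. As long as some $c\notin W$ has $\Delta_W(c)\ge n/K$, it adds $c$ and then removes a member whose removal decreases the score least.

**Proposition 2.** *Local-search PAV runs in polynomial time. On every IR-feasible election, its output has shortfall less than $1/\lambda$. For every $\alpha>1$, fewer than $n/((\alpha-1)\lambda)$ voters are not $(\alpha,\alpha-1)$-represented.*

*Proof.* In any committee, the losses caused by removing the individual members sum to at most $n$, because each voter contributes at most $1$. Thus, each iteration increases the score by at least $n/K-n/(K+1)$. The score never exceeds $nH_K$, so there are at most $K(K+1)H_K$ iterations.

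Let $W$ be the output, and let $T$ provide IR with $|T|\le k$. Since $(f_i-u_i(W))^+\le u_i(T\setminus W)$, we have
$$n\cdot\operatorname{sh}(W)\le\sum_{i\in N}\frac{u_i(T\setminus W)}{u_i(W)+1}=\sum_{c\in T\setminus W}\Delta_W(c)<k\cdot\frac nK=\frac n\lambda .$$
A voter with $f_i>\alpha u_i(W)+\alpha-1$ contributes more than $\alpha-1$ to $n\cdot\operatorname{sh}(W)$. This gives the last claim. ∎

### 3.2 Core Stability

Core stability replaces $\alpha-1$ by $\alpha$ in the last bound. It also gives a guarantee for exact entitlements.

**Proposition 3.** *Let $(A,k)$ be IR-feasible, and let $W$ be a core-stable committee of size $\lambda k$.*

1. *At most $n/\lambda$ voters have $u_i(W)<f_i$.*
2. *For $\alpha\ge1$, $\delta\in(0,1)$, and $\beta\ge 2\alpha\ln(1/\delta)/\delta^2$, at most $n/((1-\delta)^2\alpha\lambda)$ voters are not $(\alpha,\beta)$-represented.*

*Proof.* By core stability, every $T'\subseteq C$ satisfies
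$$|\{i: u_i(T')>u_i(W)\}|\le |T'|\,n/K. \tag{1}$$
Let $T$ provide IR with $|T|\le k$. Taking $T'=T$ proves the first claim. It also proves the second claim if $(1-\delta)\alpha\le1$.

Otherwise, form $T'$ by keeping each member of $T$ independently with probability $p=1/((1-\delta)\alpha)$. Let $F$ be the set of voters who are not $(\alpha,\beta)$-represented. For $i\in F$, we have $u_i(T)>\alpha u_i(W)+\beta$. Hence
$$u_i(W)<(1-\delta)\,p\,u_i(T)\qquad\text{and}\qquad p\,u_i(T)\ge\beta/\alpha .$$
The Chernoff bound gives
$$\Pr[u_i(T')\le u_i(W)]\le e^{-\delta^2\beta/(2\alpha)}\le\delta .$$
Taking expectations in (1) yields $(1-\delta)|F|\le pn/\lambda$, as required. ∎

## 4 Computational Complexity

We now show that these guarantees are essentially the best available. Both lower bounds follow from one lemma. It provides elections in which a voter's entitlement is determined by a hidden *level*, and an efficient rule serves all levels alike.

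### 4.1 Hiding Entitlements

**Lemma 4.** *Assume the Biclique Hypothesis. Let $R$ be an efficient $\lambda$-rule, let $J\ge2$ be an integer, let $\pi$ be a distribution on $\{0,\dots,J\}$ with mean $\mu$, and let $\gamma\in(0,\frac12]$.*

*Then there are an integer $t\ge1$ and a random election on a fixed voter set, with a subset $P$ of at least $(1-\gamma)n$ voters, each of whom has a random level. These have the following properties. Let $W$ be the output of $R$, let $i\in P$ be uniformly random with level $L$, and put*
$$V=\min\{J,\lfloor u_i(W)/t\rfloor\}.$$

*(i) The election is IR-feasible with probability at least $1-\gamma$.*

*(ii) $L$ has distribution $\pi$, and $f_i\ge Lt$.*

*(iii) $\mathbb E[V]\le(1+\gamma)^2\lambda(\mu+2)$.*

*(iv) For every $\ell$ in the support of $\pi$ and every $h:\{0,\dots,J\}\to[0,1]$,*
$$\big|\,\mathbb E[h(V)\mid L=\ell]-\mathbb E[h(V)]\,\big|\le\gamma .$$

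The construction uses two kinds of candidates. The first kind creates entitlements through hidden bicliques but is an expensive way to satisfy voters. The second kind satisfies voters cheaply but creates almost no entitlements. For the second kind we use the lines of an affine plane, since two lines share at most one point.

*Proof.* We first obtain indistinguishable distributions of graphs. We then build the election and verify its properties.

**Step 1: Hard distributions.** Consider bipartite graphs with $M$ labeled vertices on each side, and let $t\in[M]$. Call $G$ *$t$-positive* if $\operatorname{bic}(G)=t$, and *$t$-negative* if $\operatorname{bic}(G)\le t/J$.

*Claim 1. For every polynomial $q$, there are $M$ and $t$, a distribution $\mathcal D_1$ on $t$-positive graphs, and a distribution $\mathcal D_0$ on $t$-negative graphs, such that the acceptance probabilities of every circuit of size at most $q(M)$ under $\mathcal D_1$ and $\mathcal D_0$ differ by at most $\gamma/2$.*

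Suppose otherwise, and fix $M$ and $t$. Consider the following zero-sum game. One player chooses a $t$-positive graph $G_1$ and a $t$-negative graph $G_0$. The other chooses a circuit $Z$ of size at most $q(M)$, or the negation of such a circuit, and receives $Z(G_1)-Z(G_0)$.

By assumption, the second player can obtain more than $\gamma/2$ against every mixed strategy. By the minimax theorem, there is a distribution over circuits whose acceptance probability $z(\cdot)$ satisfies $z(G_1)-z(G_0)\ge\gamma/2$ for all pairs $(G_1,G_0)$.

There are $2^{M^2}$ graphs. By Hoeffding's inequality and a union bound, some list of $O(M^2/\gamma^2)$ circuits estimates $z(G)$ within $\gamma/5$ for all of them at once. Comparing this estimate with a threshold gives a polynomial-size circuit $Z_t$ that accepts all $t$-positive graphs and rejects all $t$-negative graphs.

Given $G$, output the largest $t$ such that $Z_t$ accepts $G$, or $0$ if there is none. The result lies between $\operatorname{bic}(G)$ and $J\cdot\operatorname{bic}(G)$. This contradicts the hypothesis and proves Claim 1.

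We will specify $q$ in Step 6. Until then, let $M,t,\mathcal D_0,\mathcal D_1$ be as in the claim.

**Step 2: The election.** Put $b=(\mu+2)t$. Let $g$ be the least prime with $g\ge\max\{Jt,\,2b/\gamma\}$, and let $w=\lfloor g/b\rfloor$. Then $w\ge1/\gamma\ge2$, and
$$b\le g/w\le(1+\gamma)b. \tag{2}$$
Put $B=M(1+2+\dots+J)$, and let $s$ be the least multiple of $w$ with $s\ge(J^2+Bw)/\gamma$.

There are two kinds of voters.

- The set $P$ consists of $s$ *districts*. Each district has $g^2$ voters, identified with the points of the affine plane $\mathbb F_g^2$.
- There are $B$ *blocks*, each consisting of $w$ *backers*. The blocks are indexed by triples $(j,v,r)$, where $j\in[J]$, $v\in[M]$ is a left vertex, and $r\in[j]$.

Thus $n=sg^2+Bw$. We set $k=n/w$, which is an integer. Since $Bw\le\gamma sg^2$, we have
$$n\le(1+\gamma)sg^2, \tag{3}$$
and in particular $|P|\ge(1-\gamma)n$.

Each district $a$ independently draws a level $L_a$ from $\pi$, which becomes the level of all its voters. It then independently draws graphs $G_{a,1},\dots,G_{a,J}$. The graph $G_{a,j}$ is drawn from $\mathcal D_1$ if $j=L_a$, and from $\mathcal D_0$ otherwise.

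The candidates are as follows.

- Each line of each district is a *line candidate*, approved by exactly the $g$ voters on it.
- Each voter $i$ of district $a$ has a *private candidate* $(i,j,v',r')$ for every $j\in[J]$, right vertex $v'\in[M]$, and $r'\in[j]$. It is approved by $i$ and by all blocks $(j,v,r)$ such that $vv'$ is an edge of $G_{a,j}$. Nobody else approves it.
- There are $B$ *common candidates*, approved by exactly the backers.

The line and common candidates alone number at least $k$, so this is a valid election. For fixed $J$, $\pi$, and $\gamma$, its size is bounded by a polynomial in $M$.

**Step 3: Entitlements.** Let $e_a=\max_{j\in[J]}\, j\cdot\operatorname{bic}(G_{a,j})$.

*Claim 2. Every voter $i$ of district $a$ has $e_a\le f_i\le\max\{1,e_a\}$. Every backer has $f_i\le B$.*

Recall that $n/k=w\ge2$. A copy of $K_{x,x}$ in $G_{a,j}$ gives $jx$ private candidates of $i$ that are jointly approved by $jx$ blocks. Hence $f_i\ge e_a$.

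Conversely, let $S\subseteq A_i$ be nonempty with $|N(S)|\ge w|S|$. If $S$ contains only lines, then $|S|=1$, because two distinct lines through $i$ have no other common supporter.

Otherwise, $S$ contains a private candidate of $i$, so $N(S)$ consists of $i$ and some number $y$ of whole blocks. From $yw+1\ge w|S|$ and $w\ge2$, we get $y\ge|S|\ge1$. In particular, some block approves all of $S$. Therefore, $S$ consists of private candidates that share the same index $j$. These candidates and the $y$ blocks project to a complete bipartite subgraph of $G_{a,j}$ with at least $|S|/j$ vertices on each side. It follows that $|S|\le e_a$.

Finally, every candidate approved by a backer has at most $Bw+1$ supporters. A backer's entitlement is therefore at most $B$. This proves Claim 2.

A graph $G_{a,j}$ with $j\ne L_a$ contributes at most $j\cdot t/J\le t$ to the maximum defining $e_a$. If $L_a\ge1$, the graph $G_{a,L_a}$ contributes exactly $L_at$. Hence, every voter $i$ of district $a$ satisfies
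$$L_at\le f_i\le x_a,\qquad\text{where } x_a=\max\{1,L_a\}\,t .$$
This proves (ii).

**Step 4: Feasibility.** The plane $\mathbb F_g^2$ has $g+1$ parallel classes. Each consists of $g$ lines and covers every point once. Since $x_a\le Jt\le g$, we can select $x_a$ parallel classes in each district $a$. Together with the common candidates, they provide IR and use $g\sum_a x_a+B$ seats.

By Chebyshev's inequality, the average of the levels $L_a$ exceeds $\mu+1$ with probability at most $J^2/s\le\gamma$. Outside this event,
$$\sum_a x_a\le t\sum_a(L_a+1)\le sb .$$
By (2), the number of seats is then at most $sg^2/w+B=k$. This proves (i).

**Step 5: Average utility.** Every candidate has at most $g$ supporters in $P$. By (2) and (3), every set of at most $\lambda k$ candidates gives the voters in $P$ an average utility of at most
$$\frac{g\lambda k}{sg^2}\le(1+\gamma)\lambda\,\frac gw\le(1+\gamma)^2\lambda(\mu+2)\,t .$$
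Since $V\le u_i(W)/t$, this proves (iii).

**Step 6: Indistinguishability.** For $\ell\in\{0,\dots,J\}$, consider the following experiment. Choose $i\in P$ uniformly, and set the level of her district $a$ to $\ell$. Generate everything else as in Step 2, and run $R$. Let $\nu_\ell$ be the resulting distribution of $V$.

For $\ell\ge1$, experiments $\ell$ and $0$ differ in just one respect: $G_{a,\ell}$ is drawn from $\mathcal D_1$ in the former and from $\mathcal D_0$ in the latter. Suppose that $|\nu_\ell(Q)-\nu_0(Q)|>\gamma/2$ for some $Q\subseteq\{0,\dots,J\}$. We obtain a test for graphs by inserting the input as $G_{a,\ell}$, running the experiment, and accepting if $V\in Q$.

By averaging, we can fix the voter $i$, all other graphs, and the random bits of $R$ so that the acceptance probabilities under $\mathcal D_1$ and $\mathcal D_0$ still differ by more than $\gamma/2$. The test is now a circuit. Its size is at most $q(M)$ for a polynomial $q$ that depends only on $R$, $J$, $\pi$, and $\gamma$, and not on $t$ or the two distributions. We use this polynomial in Claim 1 and obtain a contradiction.

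Thus, every $\nu_\ell$ is within total variation distance $\gamma/2$ of $\nu_0$. The same holds for the unconditional distribution of $V$, which is a mixture of the $\nu_\ell$. This proves (iv). ∎

### 4.2 Lower Bounds

It remains to choose the distribution of levels. For the shortfall, we give a small fraction of the voters a very large entitlement.

**Theorem 5.** *Under the Biclique Hypothesis, every efficient $\lambda$-rule has shortfall at least $1/\lambda$.*

*Proof.* Fix an integer $\mu\ge2$ and put $J=\mu^2$. Let $\pi$ assign probability $1/\mu$ to level $J$ and the remaining probability to level $0$. Its mean is $\mu$. Apply Lemma 4, and define
$$h(V)=\Big(\frac J{V+1}-1\Big)^{+}\in[0,J].$$

A voter of level $J$ satisfies
$$\frac{(f_i-u_i(W))^+}{u_i(W)+1}\ge h(V).$$
Indeed, $h(V)=0$ if $V=J$. If $V<J$, then $u_i(W)+1\le(V+1)t$ and $f_i\ge Jt$, which gives the inequality.

By (iv) and Jensen's inequality,
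$$\mathbb E[h(V)\mid L=J]\ge\frac J{\mathbb E[V]+1}-1-\gamma J .$$
Discarding the elections that are not IR-feasible reduces the expectation of $\mathbf 1[L=J]\,h(V)$ by at most $\gamma J$. Using (iii), the shortfall of the rule is therefore at least
$$(1-\gamma)\left(\frac1\mu\Big(\frac{J}{(1+\gamma)^2\lambda(\mu+2)+1}-1-\gamma J\Big)-\gamma J\right).$$
As $\gamma\to0$, this tends to
$$\frac{\mu}{\lambda(\mu+2)+1}-\frac1\mu .$$
Letting $\mu\to\infty$ completes the proof. ∎

For the failure rate, we spread the positive levels uniformly. A voter's chance of being represented is then at most linear in her utility, so a rule gains nothing by concentrating its seats.

**Theorem 6.** *Under the Biclique Hypothesis, for all $\alpha\ge1$ and $\beta\ge0$, every efficient $\lambda$-rule has $(\alpha,\beta)$-failure rate at least $1/(2\alpha\lambda)$.*

*Proof.* Put $\varphi=1/(\alpha\lambda)$. Let $\pi$ assign probability $\varphi/J$ to each level in $[J]$ and probability $1-\varphi$ to level $0$. Its mean is $\mu=\varphi(J+1)/2$. Apply Lemma 4.

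Let $E_j$ be the event $\alpha(V+1)+\beta\ge j$. A voter of level $j\in[J]$ can be $(\alpha,\beta)$-represented only if $E_j$ occurs. This is immediate if $V=J$. If $V<J$, it follows from
$$jt\le\alpha u_i(W)+\beta\le\alpha(V+1)t+\beta t .$$

By (iv), we have $\Pr[E_j\mid L=j]\le\Pr[E_j]+\gamma$. Moreover,
$$\sum_{j=1}^J\Pr[E_j]\le\alpha(\mathbb E[V]+1)+\beta .$$
After discarding the elections that are not IR-feasible, we find that the failure rate is at least
$$(1-\gamma)\left(\varphi\Big(1-\gamma-\frac{\alpha(\mathbb E[V]+1)+\beta}{J}\Big)-\gamma\right).$$
Insert the bound (iii), let $\gamma\to0$, and then let $J\to\infty$. The expression tends to
$$\varphi\Big(1-\frac{\alpha\lambda\varphi}2\Big)=\frac1{2\alpha\lambda}.$$
∎

Propositions 2 and 3 and Theorems 5 and 6 together prove Theorem 1. In particular, no fixed combination of extra seats, multiplicative error, and additive error allows an efficient rule to represent all voters whenever IR is feasible.

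### 4.3 Necessity of the Hypothesis

The lower bounds disappear if entitlements can be estimated. Consequently, they cannot be derived from any weaker assumption.

**Theorem 7.** *If the Biclique Hypothesis fails, then there is a constant $\alpha$ with the following property. For every $\varepsilon\in(0,1)$, some efficient $1$-rule has $(\alpha,\beta)$-failure rate at most $\varepsilon$, where $\beta=O(1+\log(1/\varepsilon))$.*

*Proof.* For a voter $i$, construct a bipartite graph $G_i$ with $n$ copies of each candidate in $A_i$ on one side and $k$ copies of each voter on the other. Edges represent approvals. Then
$$\operatorname{bic}(G_i)=\max_{S\subseteq A_i}\min\{n|S|,\ k|N(S)|\}.$$
This is at least $nx$ for an integer $x$ exactly if some $x$ candidates in $A_i$ have at least $xn/k$ common supporters. Hence $f_i=\lfloor\operatorname{bic}(G_i)/n\rfloor$.

An estimator with factor $\Gamma$ therefore yields integers $\hat f_i$ with
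$$\hat f_i\le f_i\le\Gamma(\hat f_i+1).$$
On an IR-feasible election, the following linear system has a solution:
$$y\in[0,1]^C,\qquad \sum_{c\in C} y_c=k,\qquad \sum_{c\in A_i}y_c\ge\hat f_i\quad\text{for all } i\in N.$$
If it has none, we return an arbitrary committee.

Apply the dependent rounding of Srinivasan (2001). It returns exactly $k$ candidates, has marginals $y$, and satisfies the Chernoff bounds. In particular,
$$\Pr[u_i(W)<\hat f_i/2]\le e^{-\hat f_i/8}.$$
A voter with $\hat f_i\ge8\ln(1/\varepsilon)$ is thus $(2\Gamma,\Gamma)$-represented with probability at least $1-\varepsilon$. Every other voter has $f_i\le\Gamma(1+8\ln(1/\varepsilon))$. We take $\alpha=2\Gamma$ and $\beta=\Gamma(1+8\ln(1/\varepsilon))$. ∎

Hence, the Biclique Hypothesis is equivalent to the statement of Theorem 6.

## 5 Domain Restrictions

Brill et al. (2022) found a sharp difference between two restricted domains. A profile satisfies *voter interval* if the voters can be ordered so that each candidate's supporters are consecutive. It satisfies *candidate interval* if the candidates can be ordered so that each ballot is consecutive. The first domain always admits approximate IR, whereas the second does not. For the task of providing IR whenever possible, both domains are easy.

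**Proposition 8.** *On voter interval and candidate interval profiles, an IR committee can be found in polynomial time whenever one exists.*

*Proof.* Suitable orders can be found in polynomial time (Elkind and Lackner, 2015). For voter interval profiles, Brill et al. show how to compute the entitlements in polynomial time.

For candidate interval profiles, every voter in $N(S)$ approves all candidates between the first and last members of $S$. We may therefore replace $S$ by an interval of $|S|$ candidates in this range without losing supporters. It follows that $f_i$ can be computed by checking all subintervals of $A_i$.

In both domains, the approval matrix has the consecutive-ones property, in its rows or in its columns, and is thus totally unimodular. Hence, the program that minimizes $\sum_c y_c$ subject to $y\in[0,1]^C$ and $\sum_{c\in A_i}y_c\ge f_i$ for all $i$ has an integral optimum. This optimum is a smallest set providing IR. ∎

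## 6 Discussion

We have determined how well efficient rules can approximate individual representation on the elections where it is attainable. Under the Biclique Hypothesis, local-search PAV has the optimal shortfall, and core-stable committees minimize the number of underrepresented voters up to a factor of two. Neither rule uses the entitlements, and Lemma 4 explains why no efficient rule can profit much from doing so in the worst case.

The exact failure rate between $1/(2\alpha\lambda)$ and $1/(\alpha\lambda)$ remains open. Our results also leave room for better guarantees on domains where entitlements can be computed, and for natural exponential-time rules that provide exact IR whenever possible.
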